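\documentclass[reqno,oneside,12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[unicode]{hyperref}
\numberwithin{equation}{section}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\hcV}{\widehat{\mathcal{V}}}
\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}
\newcommand{\DMR}{\mathsf{DMR}}
\newcommand{\WDMR}{\mathsf{WDMR}}
\newcommand{\SolKV}{\mathsf{SolKV}}
\newcommand{\krv}{\mathfrak{krv}}
\newcommand{\grt}{\mathfrak{grt}}
\newcommand{\wdmr}{\mathfrak{wdmr}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\ep}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

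\title[Three families define the KV torsor]{Three convergent double shuffle families define the Kashiwara--Vergne torsor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Kawamura and Maesaka identified the solutions of the Kashiwara--Vergne problem with the group-like series that satisfy the regularized harmonic product formula with a factor $\zeta(k)$, for every $k\ge1$. We show that three convergent families already suffice: Hoffman's relation, and the finite double shuffle relations with a factor $\zeta(2)$ or $\zeta(3)$. If regularization is allowed, the single value $k=1$ suffices. Both statements hold over every commutative $\bbQ$-algebra.
\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
\subsection{Motivation}
The regularized double shuffle relations among \emph{multiple zeta values} (\emph{MZVs}) appear to be highly redundant. On the basis of extensive computation, Kaneko, Noro and Tsurumaki \cite{knt} conjectured that one factor may be restricted to four indices, namely $(1)$, $(2)$, $(3)$ and the dual of $(3)$; see also \cite[Conjecture 10]{combariza}. Kawamura and Maesaka \cite{km} recently showed that the regularized relations with an arbitrary factor of depth one are equivalent to the \emph{Kashiwara--Vergne equations} of \cite{at12}. We prove that the first three indices on the list of Kaneko, Noro and Tsurumaki are enough for this equivalence, and that no divergent series is needed.

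\subsection{Non-commutative generating functions}
We use the conventions of \cite{km}, and abbreviate their letters $e_0,e_1$ to $a,b$. Put
\[\fH\coloneqq\bbQ\langle a,b\rangle,\qquad \fH^1\coloneqq\bbQ\oplus\fH b,\qquad \fH^0\coloneqq\bbQ\oplus a\fH b.\]
A word in $a\fH b$ is called \emph{admissible}. We write $\sh$ for the shuffle product on $\fH$. The algebra $\fH^1$ is free on the elements $y_k\coloneqq-a^{k-1}b$ ($k\ge1$). It carries the harmonic product $\ast$, with unit $1$ and
\[y_kw\ast y_lw'=y_k(w\ast y_lw')+y_l(y_kw\ast w')+y_{k+l}(w\ast w').\]

Fix a commutative $\bbQ$-algebra $R$. We regard a series $\varphi\in\hcV\coloneqq R\langle\!\langle a,b\rangle\!\rangle$ as a linear map $\fH\to R$, so that $\varphi(w)$ is the coefficient of the word $w$. Let $\cG$ be the set of $\sh$-algebra homomorphisms $\varphi$ with $\varphi(a)=\varphi(b)=0$. The basic example is the KZ associator, which takes the value $\sum_{n_1>\cdots>n_r>0}n_1^{-k_1}\cdots n_r^{-k_r}$ at $y_{k_1}\cdots y_{k_r}$ when $k_1\ge2$.

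\subsection{Weak double shuffle set}
For $\varphi\in\cG$, put
\[\varphi^\ast\coloneqq\exp\Biggl(\sum_{k\ge2}\frac{\varphi(a^{k-1}b)}{k}\,b^k\Biggr)\varphi.\]
Its restriction to $\fH^1$ is the harmonic regularization of $\varphi$, denoted by $\varphi^\ast_{\mathrm{Ra}}$ in \cite{km}. For $\mu\in R$, Racinet's set $\DMR_\mu$ consists of those $\varphi\in\cG$ with $\varphi(ab)=\mu^2/24$ for which this restriction is multiplicative for $\ast$. It is non-empty for all $R$ and $\mu$ \cite[Th\'eor\`eme I]{racinet}.

\begin{definition}[{\cite{km}}]
The set $\WDMR_\mu\supseteq\DMR_\mu$ consists of those $\varphi\in\cG$ with $\varphi(ab)=\mu^2/24$ such that
\begin{equation}\label{eq:weak}
\varphi^\ast(y_k\ast w)=\varphi^\ast(y_k)\varphi^\ast(w)\qquad\text{for all }k\ge1\text{ and }w\in\fH^1.
\end{equation}
\end{definition}

\subsection{Recent comparisons and our main theorem}
Schneps \cite{schneps25}, Enriquez--Furusho \cite{ef25} and Kawamura \cite{kawamura25} embedded the double shuffle Lie algebra into the Kashiwara--Vergne Lie algebra $\krv_2$. Howarth and Ren \cite{hr25} related the depth-one part of the double shuffle relations, for skew-symmetric Lie series, to the reduced coaction equation of \cite{anr,ren25}; see also \cite{kuno25}. The result that we improve is the following. Let $\SolKV_\mu$ be the set of $\varphi\in\cG$ for which the automorphism $a\mapsto\varphi a\varphi^{-1}$, $b\mapsto b$ solves the Kashiwara--Vergne problem with parameter $\mu$, in the normalization of \cite{km}.

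\begin{theorem}[{Kawamura--Maesaka \cite[Theorem 0.6]{km}}]\label{thm:km}
One has $\WDMR_\mu=\SolKV_\mu$.
\end{theorem}

Condition \eqref{eq:weak} involves infinitely many $k$, and words $w$ with arbitrarily many leading letters $y_1$. Our main theorem bounds both at once.

\begin{theorem}[$=$ Theorem \ref{thm:main_body}]\label{thm:main}
Let $\varphi\in\cG$ satisfy $\varphi(ab)=\mu^2/24$. Then the following are equivalent.
\begin{enumerate}[\upshape(A)]
\item $\varphi\in\SolKV_\mu$.
\item $\varphi\in\WDMR_\mu$.
\item $\varphi(y_k\ast w-y_k\sh w)=0$ for $k\in\{1,2,3\}$ and all admissible $w$.
\item $\varphi^\ast(y_1\ast y_1^jw)=0$ for $j\in\{0,1,2\}$ and all admissible $w$.
\end{enumerate}
\end{theorem}

The case $k=1$ of (C) is Hoffman's relation \cite{hoffman92,ho03}, and the cases $k=2,3$ are finite double shuffle relations. Thus (C) involves only convergent MZVs. Condition (D) shows in particular that Theorem \ref{thm:km} remains true when \eqref{eq:weak} is imposed for $k=1$ alone. Our proof that (B), (C) and (D) are equivalent does not use Theorem \ref{thm:km}.

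\begin{remark}
Neither $k=1$ nor $k=2$ can be omitted from (C) (Proposition \ref{prop:sharp}). We have not been able to decide whether $k=3$ can be omitted. We also do not settle the conjectural equality $\DMR_\mu=\SolKV_\mu$, or the duality deduction problem discussed in \cite{km}.
\end{remark}

\subsection{Important lemmas, corollaries and applications}
Part~\ref{part:lie} treats the linearized problem. There we study the defect of Hoffman's relation as a function on all words. A recurrence at the two ends of a word shows that the defect vanishes on the words that begin with $a$ and contain $b$ (Proposition \ref{prop:row}). A second recurrence, on cyclic words, then determines it completely (Theorem \ref{thm:lie}). Part~\ref{part:torsor} passes to group-like series and derives the following consequence.

\begin{corollary}[$=$ Corollary \ref{cor:ideal_body}]\label{cor:ideal}
The ideal of $(\fH^0,\sh)$ generated by the elements $y_k\ast w-y_k\sh w$, with $k\le3$ and $w$ admissible, contains these elements for every $k\ge1$.
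\end{corollary}

This proves the depth-one part of the reduction predicted in \cite{knt} at the level of ideals. Their conjecture itself concerns linear spans. We also show that (C) implies all regularized double shuffle and duality relations of weight at most $29$ (Corollary \ref{cor:29}).

\part{Hoffman's derivation and Lie polynomials}\label{part:lie}
\section{Some operators on words}
\subsection{Notations}
Put $c\coloneqq a-b$. Let $\rev$ be the reversal of words, and let $S$ be the anti-automorphism of $\fH$ with $S(a)=-a$ and $S(b)=-b$. We define derivations $H$, $\bar H$ and $d_k$ ($k\ge1$) of $\fH$ by
\[Ha=Hb=ab,\qquad \bar Ha=\bar Hb=ba,\qquad d_ka=0,\quad d_kb=ca^{k-1}b,\]
and linear operators
\[D_kw\coloneqq d_kw-a^{k-1}bw,\qquad Xw\coloneqq a\sh w.\]
Up to sign conventions, $H$ is the derivation $\partial_1$ of \cite{ikz06}, which expresses Hoffman's relation (cf.~\cite{ho03}).

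\begin{lemma}\label{lem:operators}
The following identities hold.
\begin{enumerate}
\item $Hc=0$, $Hw-\bar Hw=cw-wc$, and $H\bar H=\bar HH$.
\item $D_1w=Hw-b\sh w$ for $w\in\fH$, and $D_kw=y_k\ast w$ for $w\in\fH^1$.
\item $D_kD_l=D_lD_k$ and $XD_k-D_kX=kD_{k+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first two identities in (1) are checked on letters, and they imply the third.

The map $w\mapsto b\sh w-bw$ is the derivation $a\mapsto ab$, $b\mapsto bb$, which is $H-d_1$. Moreover $d_ky_l=y_{k+l}+y_ly_k$ and $D_kw=d_kw+y_kw$. This proves (2).

We have $d_kb=-cy_k$ and $d_kc=cy_k$. Hence $d_kd_lb=-c\,(y_k\ast y_l)$, so $d_k$ and $d_l$ commute. It follows that
\[D_kD_lw=d_kd_lw+y_k\,d_lw+y_l\,d_kw+(y_k\ast y_l)w\]
is symmetric in $k,l$. Finally, $Xw=wa+\xi w$, where $\xi$ is the derivation $a\mapsto aa$, $b\mapsto ab$. Right multiplication by $a$ commutes with $D_k$. From $\xi c=ac$ and $\xi y_k=ky_{k+1}$ we get $[\xi,d_k]=kd_{k+1}$, and then $[\xi,D_k]=kD_{k+1}$.
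\end{proof}

\subsection{Identities for Lie polynomials}
Throughout Part~\ref{part:lie}, $\psi$ is a homogeneous Lie polynomial in $a,b$ of degree $n\ge3$ with rational coefficients. Thus $\psi$ kills the shuffle product of any two non-empty words, and $\psi\circ\rev=(-1)^{n-1}\psi$. We put
\[\rho\coloneqq\psi\circ H,\qquad\bar\rho\coloneqq\psi\circ\bar H,\qquad\sigma\coloneqq\rho-\bar\rho.\]
Then
\begin{equation}\label{eq:mirror}
\bar\rho=(-1)^{n-1}\rho\circ\rev,\qquad\sigma(w)=\psi(cw-wc).
\end{equation}
The equation $\sigma=0$ is the infinitesimal inertia-preserving condition of \cite{ef25,km}.

\begin{lemma}\label{lem:identities}
For $u,v,w\in\fH$ and $j\ge0$, we have
\begin{align}
\psi(D_{j+1}w)&=(-1)^j\rho(a^j\sh w),\label{eq:translate}\\
\rho(\bar Hw)&=\bar\rho(Hw),\label{eq:commute}\\
\rho(a\sh D_1w+D_2w)&=0,\label{eq:serre}\\
\psi(ucv-vcu)&=\sigma(S(u)\sh v),\label{eq:rotate}\\
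\sigma(c\sh w+cw+wc)&=0.\label{eq:closed}
\end{align}
\end{lemma}
\begin{proof}
We use Lemma \ref{lem:operators}. It gives $\psi D_1=\rho$ and, since $\psi X=0$, also $\psi D_kX=-k\,\psi D_{k+1}$. As $X^jw=j!\,a^j\sh w$, this proves \eqref{eq:translate}. Equations \eqref{eq:commute} and \eqref{eq:serre} follow by applying $\psi$ to $H\bar H=\bar HH$ and $D_1D_2=D_2D_1$.

For a letter $e$ and a word $u$, induction on the length of $u$ gives the standard identity
\[uev=\sum_{u=u'u''}u'\sh e\,(S(u'')\sh v).\]
Indeed, for $u\ne1$ the shuffles that begin with the displayed $e$ cancel, because $\sum u'\sh S(u'')=0$. Hence $\psi(uev)=\psi(e(S(u)\sh v))$, and by reversal $\psi(veu)=\psi((S(u)\sh v)e)$. This proves \eqref{eq:rotate}. Its case $u=c$ is \eqref{eq:closed}, since $\psi(ccw-wcc)=\sigma(cw+wc)$.
\end{proof}

\section{A recurrence at the ends of a word}
\begin{proposition}\label{prop:row}
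Assume that
\begin{equation}\label{eq:hyp}
\psi(y_k\ast w)=0\qquad\text{for }k\in\{1,2,3\}\text{ and all admissible }w.
\end{equation}
Then $\rho$ vanishes on every word that begins with $a$ and contains $b$.
\end{proposition}
\begin{proof}
The case $k=1$ of \eqref{eq:hyp} and its mirror image say that
\begin{equation}\label{eq:hoffman}
\rho(a\fH b)=0,\qquad\bar\rho(b\fH a)=0.
\end{equation}
Call a word a \emph{core} if its first and last letters are $b$; the word $b$ itself is a core. Let $M_m$ be the span of the words $a^iua^j$, where $u$ is a core, $i,j\ge1$ and $i+j\le m$. We must show that $\rho(M_m)=0$ for all $m$.

We have $M_1=0$. Let $m\ge2$ and assume $\rho(M_{m-1})=0$. By \eqref{eq:mirror}, $\bar\rho$ and $\sigma$ also vanish on $M_{m-1}$. Fix a core $u$, write $v_{i,j}\coloneqq a^iua^j$, and put
\[r_j\coloneqq\rho(v_{m-j,j}),\qquad\bar r_j\coloneqq\bar\rho(v_{m-j,j})\qquad(1\le j\le m-1).\]
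We shall use repeatedly that, for $i,j\ge1$,
\[a\sh v_{i,j}\equiv(i+1)v_{i+1,j}+(j+1)v_{i,j+1}\pmod{M_{i+j}}.\]

\emph{Step 1.} Let $1\le j\le m-1$. For any core $u'$ and $i\ge1$, the product $a^j\sh a^iu'$ lies in $a\fH b+M_{i+j}$. Therefore \eqref{eq:translate} gives
\begin{align}
\psi(D_{j+1}(a^iu'))&=0\qquad(1\le i<m-j),\label{eq:short}\\
(-1)^j\psi(D_{j+1}v_{m-j,0})&=\sum_{t=1}^{j}\binom{m-t}{j-t}r_t.\label{eq:triangular}
\end{align}
The left-hand side of \eqref{eq:triangular} vanishes for $j\le2$ by \eqref{eq:hyp}. We claim that it also vanishes for $j\le m-3$. In that case $w\coloneqq v_{m-j-2,0}$ is admissible and $D_{j+1}w\in a\fH b$, so
\[\psi(D_{j+1}D_2w)=\psi(D_2D_{j+1}w)=0.\]
Now $D_2w-v_{m-j,0}$ is a combination of words $a^iu'$ with $u'$ a core and $1\le i\le m-j-2$. So the claim follows from \eqref{eq:short}. Since \eqref{eq:triangular} is triangular and $u$ is arbitrary, we conclude, using \eqref{eq:mirror}, that
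\begin{equation}\label{eq:step1}
r_j=0\ \text{ for }j\le\max(2,m-3),\qquad\bar r_j=0\ \text{ for }j\ge\min(m-2,3).
\end{equation}
This settles $m\le3$.

\emph{Step 2.} Put $\tau(v)\coloneqq\sigma(bv+vb)$. If $v$ begins and ends with $a$, then $\tau(v)=\rho(bv)-\bar\rho(vb)$ by \eqref{eq:hoffman}. For $v\in M_{m-1}$, each of
\[Hv-vb-av,\qquad\bar Hv-bv-va,\qquad b\sh v-bv-vb\]
lies in $M_{m-1}$. Hence \eqref{eq:commute} and \eqref{eq:closed} give, respectively,
\begin{equation}\label{eq:tau}
\tau(v)=\bar\rho(av)-\rho(va),\qquad2\tau(v)=\sigma(a\sh v+av+va)
\end{equation}
for $v\in M_{m-1}$. Take $v=v_{i,j}$ with $i,j\ge1$ and $i+j=m-1$. Comparing the two expressions for $\tau(v)$, we obtain
\begin{equation}\label{eq:recurrence}
(i+2)r_j+(j+4)r_{j+1}=(i+4)\bar r_j+(j+2)\bar r_{j+1}.
\end{equation}
If $m=4$, then \eqref{eq:step1} and the case $j=2$ give $r_3=0$. If $m\ge6$, then \eqref{eq:step1} and the cases $j=m-3$ and $j=m-2$ give $r_{m-2}=0$ and $r_{m-1}=0$.

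\emph{Step 3.} It remains to treat $m=5$. Here $r_1=r_2=\bar r_3=\bar r_4=0$, and \eqref{eq:recurrence} reads
\begin{equation}\label{eq:five}
7\bar r_1+3\bar r_2=0,\qquad r_3=\bar r_2,\qquad3r_3+7r_4=0.
\end{equation}
We need one more equation. For $v\in M_3$ we have, modulo $M_3$,
\[D_1v\equiv av-bv,\qquad D_2v\equiv aav,\qquad a\sh bv\equiv b(a\sh v).\]
Since $a\sh M_3\subseteq M_4$, equation \eqref{eq:serre} and its mirror image become
\[\rho(b(a\sh v))=\rho(a\sh av+aav),\qquad\bar\rho((a\sh v)b)=\bar\rho(a\sh va+vaa).\]
Taking $v=v_{2,1}$ and subtracting, we find
\[\tau(a\sh v_{2,1})=(5r_1+2r_2)-(3\bar r_2+4\bar r_3)=-3\bar r_2.\]
On the other hand, the first formula in \eqref{eq:tau} gives
\[\tau(a\sh v_{2,1})=3(\bar r_1-r_2)+2(\bar r_2-r_3)=3\bar r_1.\]
Thus $\bar r_1=-\bar r_2$. Now \eqref{eq:five} forces $\bar r_2=r_3=r_4=0$.
\end{proof}

\section{A recurrence on cyclic words}
\subsection{The cyclic potential}
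Let $\fA\coloneqq a\fH\cap\fH a$ be the span of the words whose first and last letters are $a$. This description is valid in the alphabet $\{a,c\}$ as well as in $\{a,b\}$. Let $\ep\colon\fH\to\bbQ$ be the algebra homomorphism with $\ep(a)=1$ and $\ep(b)=0$.

\begin{lemma}\label{lem:euler}
Assume \eqref{eq:hyp}, and put $\lambda\coloneqq\psi(a^{n-1}b)$. Then $\sigma(\fA)=0$, and $\lambda=0$ if $n$ is even. Moreover $\rho(w)=-\lambda\ep(w)$ for all $w\in a\fH$ of degree $n-1$.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:row} and \eqref{eq:mirror}, only the word $a^{n-1}$ remains to be examined. Let $v\coloneqq a^{n-2}$. The elements $Hv-vb$, $\bar Hv-bv$ and $b\sh v-bv-vb$ lie in $M_{n-2}$, where $\rho$ and $\bar\rho$ vanish. So \eqref{eq:commute} and \eqref{eq:hoffman} give $\sigma(bv+vb)=0$, and then \eqref{eq:closed} gives $(n+1)\sigma(a^{n-1})=0$. This means that $\psi(ba^{n-1})=\lambda$, whereas reversal gives $\psi(ba^{n-1})=(-1)^{n-1}\lambda$. Finally, $\rho(a^{n-1})=\psi(b\sh a^{n-1}-ba^{n-1})=-\lambda$.
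\end{proof}

A special derivation is the cyclic derivative of a potential \cite[Proposition 6.1]{drinfeld}. The next lemma is a partial version of this fact, which needs $\sigma=0$ only on $\fA$. By a \emph{trace} we mean a linear form $h$ on $\fH$ with $h(uv)=h(vu)$. Let $\delta$ be the derivation with $\delta a=ac$ and $\delta c=cc$, so that $c\sh w=cw+\delta w$.

\begin{lemma}\label{lem:potential}
Assume $\sigma(\fA)=0$. Then there is a trace $h$, supported in degree $n+1$ and satisfying $h\circ\delta=0$, such that
\[\chi(w)\coloneqq\psi(w)-h(cw)\]
vanishes on $\fA$, on $\fA c$ and on $c\sh\fH$.
\end{lemma}
\begin{proof}
Put $G(t)\coloneqq(1-tc)^{-1}$. Its derivative is $G(t)cG(t)=c\sh G(t)$. For $1\le r<n$, the polynomial
\[F(t_0,\ldots,t_r)\coloneqq\psi\bigl(G(t_0)aG(t_1)\cdots aG(t_r)\bigr)\]
is homogeneous of degree $n-r$. It is invariant under simultaneous translation of the $t_i$, because $\psi(c\sh\fH)=0$. For $0\le j<r$, put
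\[P_j\coloneqq F(t_j,\ldots,t_{r-1},t_0,\ldots,t_j).\]

We claim that $\partial P_0/\partial t_j=\partial P_j/\partial t_0$ for $0<j<r$. By translation invariance we may check this at $t_0=0$. There the two sides are $\psi(ucv)$ and $\psi(vcu)$, where
\[u\coloneqq aG(t_1)\cdots aG(t_j),\qquad v\coloneqq G(t_j)a\cdots G(t_{r-1})a.\]
By \eqref{eq:rotate}, it suffices to see that the coefficients of $S(u)\sh v$ lie in $\fA$. We have $S(u)=\pm G(-t_j)a\cdots G(-t_1)a$, so both factors end with $a$. In the alphabet $\{a,c\}$, consider the operator that removes an initial $c$ and kills all other words. It is a derivation for $\sh$, and it multiplies $S(u)$ by $-t_j$ and $v$ by $t_j$. Hence it kills $S(u)\sh v$, and the claim follows.

The form $\sum_jP_j\,dt_j$ is invariant under cyclic permutation of the variables, so the claim shows that it is closed. Its homogeneous primitive $h_r(t_0,\ldots,t_{r-1})$ of degree $n-r+1$ is cyclically invariant. The polynomial $\sum_j\partial h_r/\partial t_j$ is constant, since each $P_i$ is translation invariant. It is homogeneous of degree $n-r>0$, so it is zero.

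Let $h$ be the trace that vanishes on the powers of $c$ and satisfies
\[h\bigl(aG(t_0)\cdots aG(t_{r-1})\bigr)=h_r(t_0,\ldots,t_{r-1}),\]
where $h_r\coloneqq0$ for $r\ge n$. The relations $\sum_j\partial h_r/\partial t_j=0$ say that $h\circ\delta=0$. The relations $\partial h_r/\partial t_0=P_0$ at $t_0=0$, together with $\psi(a^n)=0$, say that $\chi(\fA)=0$. Next, $\chi(c\sh w)=-h(\delta(cw))=0$ for every $w$. For $w\in\fA$ we have $c\sh w-cw-wc\in\fA$, so $\chi(cw+wc)=0$. Also $\chi(cw-wc)=\sigma(w)=0$. Hence $\chi(wc)=0$.
\end{proof}

\subsection{A vanishing lemma for traces}
We first record that a truncated Krawtchouk recurrence is non-singular.

\begin{lemma}\label{lem:tridiagonal}
Let $s\ge4$. If rational numbers $x_1,\ldots,x_{s-1}$ satisfy $x_1=x_{s-1}=0$ and
\begin{equation}\label{eq:tridiagonal}
(i+2)x_{i+1}+(s-i+2)x_{i-1}=sx_i\qquad(2\le i\le s-2),
\end{equation}
then they all vanish.
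\end{lemma}
\begin{proof}
A solution is determined by $x_2$, so suppose that $x_2=1$. The reflected sequence $(x_{s-i})$ is also a solution. Hence $x_{s-i}=\pm x_i$, with a sign independent of $i$.

Write $x_i=\binom{s+2}{i+1}f_i$. The recurrence becomes
\[(s+1-i)f_{i+1}+(i+1)f_{i-1}=sf_i,\]
and this is also satisfied by $g_i\coloneqq s-2i$. Therefore $W_i\coloneqq g_if_{i+1}-g_{i+1}f_i$ satisfies $(s+1-i)W_i=(i+1)W_{i-1}$. As $W_1>0$, we have $W_i>0$ for $1\le i\le s-2$. By induction, $f_i>0$ for $2\le i\le s/2$. The sign above is thus $+$: for even $s$ because $f_{s/2}>0$, and for odd $s$ because $f_{(s-1)/2}+f_{(s+1)/2}=W_{(s-1)/2}>0$. So $x_2,\ldots,x_{s-2}$ are positive and $x_{s-2}=1$.

Summing the equations \eqref{eq:tridiagonal} gives $2\sum_ix_i=3x_2+3x_{s-2}$, that is, $\sum_ix_i=3$. But this sum is $1$ for $s=4$ and $2$ for $s=5$. For $s\ge6$ it is at least $2+x_3=2+s/4>3$. This is a contradiction.
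\end{proof}

Put $z_k\coloneqq ac^k$ for $k\ge0$. The non-empty words in the $z_k$, which we call \emph{$z$-words}, form a basis of $a\fH$. Put
\[E\coloneqq\delta H-H\delta,\qquad L\coloneqq H\delta-2\delta H=-\delta H-E.\]
The derivation $E$ satisfies $Ea=Eb=acb$, and we have
\begin{equation}\label{eq:moves}
Hz_k=z_0z_k-z_{k+1},\qquad\delta z_k=(k+1)z_{k+1},\qquad Ez_k=z_1z_k-z_{k+2}.
\end{equation}
Both $H$ and $E$ kill $c$, and $[H,E]a=a(bc+ca-cb-ac)b=0$. Thus $[H,E]=0$, which can be written as
\begin{equation}\label{eq:HL}
HL=-\delta H^2.
\end{equation}

\begin{lemma}\label{lem:gap}
Let $C$ be a trace with $C\circ L=0$ that vanishes on all $z$-words containing $z_1$. Then $C$ vanishes on all $z$-words other than the powers of $z_0$.
\end{lemma}
\begin{proof}
By \eqref{eq:moves}, every term of $Lw$ arises from the $z$-word $w$ by two moves. Each move either inserts a letter $z_0$ or raises one index by $1$.

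Suppose that $C$ is non-zero on some $z$-word with two positive indices. Choose $s$ minimal such that, for some possibly empty words $u,v$ in the $z_k$, the numbers
\[\gamma_i\coloneqq C(z_iuz_{s-i}v)\qquad(1\le i\le s-1)\]
are not all zero. Then $\gamma_1=\gamma_{s-1}=0$, so $s\ge4$. Let $2\le i\le s-2$, and apply $C\circ L$ to $z_{i-1}uz_{s-i-1}v$. The two displayed indices are positive, with sum $s-2$. By minimality of $s$, a term contributes only if both moves raise these indices. Hence \eqref{eq:moves} gives
\[(i+2)\gamma_{i+1}+s\gamma_i+(s-i+2)\gamma_{i-1}=0.\]
This contradicts Lemma \ref{lem:tridiagonal} for $x_i=(-1)^i\gamma_i$.

It remains to treat the words $z_kz_0^j$ with $k\ge2$ and $j\ge0$. From $C(L(z_0^{j+1}))=0$ we get $3(j+1)C(z_2z_0^j)=0$. For $k\ge1$, the equation $C(L(z_kz_0^j))=0$ expresses $(k+3)C(z_{k+2}z_0^j)$ as a multiple of $C(z_{k+1}z_0^{j+1})$. Induction on $k$ finishes the proof.
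\end{proof}

\subsection{The linearized theorem}
Let $H^\vee\colon\hcV\to\hcV$ be the transpose $\varphi\mapsto\varphi\circ H$. It sends a word to the sum of all ways of replacing one factor $ab$ by $a+b$.

\begin{theorem}\label{thm:lie}
Assume either \eqref{eq:hyp} or
\begin{equation}\label{eq:hyp_dual}
\psi(y_1\ast y_1^jw)=0\qquad\text{for }j\in\{0,1,2\}\text{ and all admissible }w.
\end{equation}
Then there is a scalar $\lambda$, equal to zero if $n$ is even, such that
\begin{equation}\label{eq:conclusion}
H^\vee\psi=\lambda(b^{n-1}-a^{n-1})\qquad\text{and}\qquad\psi(cw-wc)=0\quad(w\in\fH).
\end{equation}
\end{theorem}
\begin{proof}
First assume \eqref{eq:hyp}, and take $\lambda$, $h$ and $\chi$ from Lemmas \ref{lem:euler} and \ref{lem:potential}. Let $C$ be the trace equal to $h\circ H+\lambda\ep$ in degree $n$ and to zero in other degrees. We have $\ep\circ H=0$, and $\ep\circ\delta$ is a multiple of $\ep$ in each degree, so $\ep\circ L=0$. Together with \eqref{eq:HL} and $h\circ\delta=0$, this gives $C\circ L=0$. Since $Hc=0$, we have
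\begin{equation}\label{eq:C}
C(cw)=\rho(w)+\lambda\ep(w)-\chi(Hw)
\end{equation}
for all $w$ of degree $n-1$. By Lemma \ref{lem:euler}, it follows that
\begin{equation}\label{eq:C2}
C(wc)=-\chi(Hw)\qquad(w\in a\fH).
\end{equation}
Now $H\fA\subseteq\fA+\fA c$, where $\chi$ vanishes. So $C(\fA c)=0$, that is, $C$ vanishes on the $z$-words ending with $z_1$. As $C$ is a trace, Lemma \ref{lem:gap} applies. Therefore $C$ vanishes on every word in $a,c$ that contains both letters.

Equation \eqref{eq:C2} now gives $\chi(Hw)=0$ for $w\in a\fH$. If the $z$-word $w$ ends with $z_k$, then $Hw+wc$ is a combination of $z$-words ending with $z_k$. Starting from $\chi(\fA)=0$, induction on the last index shows that $\chi(a\fH)=0$. The spaces $a\fH$ and $c\sh\fH$ span $\fH$ in positive degrees, so $\chi=0$. Thus $\psi(w)=h(cw)$, which gives $\psi(cw-wc)=0$.

Finally, let $w$ be a word of degree $n-1$ in $a,b$. Then $C(cw)=0$ unless $w=b^{n-1}$, and $C(cb^{n-1})=(-1)^{n-1}C(c^n)=(-1)^{n-1}\lambda=\lambda$. So \eqref{eq:C} gives the first equation in \eqref{eq:conclusion}.

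Now assume \eqref{eq:hyp_dual}, which says that $\rho(b^jw)=0$ for $j\le2$ and $w$ admissible. Let $\theta$ be the anti-automorphism of $\fH$ exchanging $a$ and $b$. It commutes with $H$, preserves admissible words, and sends $c$ to $-c$. The Lie polynomial $\psi\circ\theta$ therefore kills $H(wa^j)$ for $j\le2$ and $w$ admissible. By \eqref{eq:translate}, it satisfies \eqref{eq:hyp}. Hence \eqref{eq:conclusion} holds for $\psi\circ\theta$, and so for $\psi$ with the opposite value of $\lambda$.
\end{proof}

By expanding the coefficients in a $\bbQ$-basis of $R$, we see that Theorem \ref{thm:lie} also holds for Lie polynomials over $R$.

\part{The Kashiwara--Vergne torsor}\label{part:torsor}
\section{The reduced coaction equation}
\subsection{Translation of the weak double shuffle relations}
For $\varphi\in\cG$, put $f_\varphi(t)\coloneqq\sum_{k\ge2}\varphi(a^{k-1}b)t^{k-1}$. Equation \eqref{eq:coaction} below is a group-like form of the reduced coaction equation of \cite{anr,ren25,hr25}.

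\begin{lemma}\label{lem:coaction}
For $\varphi\in\cG$, condition \eqref{eq:weak} holds if and only if
\begin{equation}\label{eq:coaction}
H^\vee\varphi=f(b)\varphi-\varphi f(-a)
\end{equation}
for some $f\in tR[\![t]\!]$. In that case $f=f_\varphi$.
\end{lemma}
\begin{proof}
For $k\ge2$ we have $\varphi(Ha^{k-1})=-\varphi(ba^{k-1})=(-1)^k\varphi(a^{k-1}b)$. So the coefficients of the powers of $a$ in \eqref{eq:coaction} force $f=f_\varphi$.

Write $\varphi^\ast=U(b)\varphi$, so that $U'=f_\varphi U$. The transposes of shuffling with $a$ and with $b$ are the derivations $\partial/\partial a$ and $\partial/\partial b$, and both kill $\varphi$. In particular $\varphi^\ast\circ X=0$. Since $H^\vee$ commutes with left multiplication by $b$, Lemma \ref{lem:operators} (2) gives
\[Q\coloneqq U(b)\bigl(H^\vee\varphi-f_\varphi(b)\varphi+\varphi f_\varphi(-a)\bigr)=\varphi^\ast\circ D_1+\varphi^\ast f_\varphi(-a).\]
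Apply $(-\partial/\partial a)^{k-1}/(k-1)!$ and evaluate at $w\in\fH^1$. As in the proof of \eqref{eq:translate}, the first summand becomes $\varphi^\ast(D_kw)$. The second becomes $\varphi(a^{k-1}b)\varphi^\ast(w)$, because no word in $\fH^1$ ends with $a$. Thus
\[(-1)^{k-1}Q(a^{k-1}\sh w)=\varphi^\ast(y_k\ast w)-\varphi^\ast(y_k)\varphi^\ast(w).\]
The elements $a^{k-1}\sh w$ span $\fH$, so \eqref{eq:weak} is equivalent to $Q=0$.
\end{proof}

\subsection{The Ihara action}
For a Lie polynomial $\psi$, let $d_\psi$ be the derivation of $\hcV$ with $d_\psi a=0$ and $d_\psi b=[b,\psi]$. Following \cite{racinet}, put $s_\psi P\coloneqq\psi P+d_\psi P$. The next proof is a Fox pairing computation of the kind used in \cite{akkn,ren25}.

\begin{lemma}\label{lem:action}
Let $\psi$ be a homogeneous Lie polynomial of degree $n\ge3$ over $R$ that satisfies the conclusion of Theorem \ref{thm:lie}. Then $\exp(s_\psi)$ preserves $\WDMR_\mu$.
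\end{lemma}
\begin{proof}
For $P\in\hcV$, write $P=P(1)+P_0a+P_1b=P(1)+aP^0+bP^1$, and put $\eta(P,Q)\coloneqq P_0(a+b)Q^1$. Then
\[H^\vee(PQ)=H^\vee(P)Q+PH^\vee(Q)+\eta(P,Q).\]
Hence the failure of the Leibniz rule for $[H^\vee,d_\psi]$ on a product $PQ$ is
\[\kappa(P,Q)\coloneqq\eta(d_\psi P,Q)+\eta(P,d_\psi Q)-d_\psi\eta(P,Q).\]
For letters $e,e'$ we have $\kappa(Pe,e'Q)=P\kappa(e,e')Q$, and
\[\kappa(e,a)=0,\qquad\kappa(a,b)=a\bigl(\psi+(\psi^0-\psi^1)b\bigr),\qquad\kappa(b,b)=b\psi_0(a+b).\]
The second equation in \eqref{eq:conclusion} says that $\psi^0-\psi^1=\psi_0-\psi_1$. It gives $\kappa(a,b)=a\psi_0(a+b)$. Thus $\kappa(P,Q)=P\eta(\psi,Q)$ whenever $P(1)=0$, and therefore
\[N\coloneqq[H^\vee,d_\psi]+\eta(\psi,-)\]
is a derivation. We have $Na=0$ and $Nb=[b,H^\vee\psi]=\lambda[a^{n-1},b]$, so $NP=\lambda[a^{n-1},P]$ for all $P$. It follows that
\[[H^\vee,s_\psi]P=H^\vee(\psi)P+NP=\lambda(b^{n-1}P-Pa^{n-1}).\]

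Let $\varphi\in\WDMR_\mu$ and $\varphi'\coloneqq\exp(s_\psi)\varphi$. The operator $s_\psi$ raises degrees by $n$, and it is a coderivation for the coproduct dual to $\sh$. So $\varphi'\in\cG$ and $\varphi'(ab)=\mu^2/24$. Moreover $s_\psi$ commutes with left multiplication by $b$ and with right multiplication by $a$. Since $\lambda a^{n-1}=\lambda(-a)^{n-1}$, the series $\varphi'$ satisfies \eqref{eq:coaction} with $f=f_\varphi+\lambda t^{n-1}$. Now apply Lemma \ref{lem:coaction}.
\end{proof}

\section{The main theorem and its consequences}
\subsection{Proof of Theorem \ref{thm:main}}
\begin{theorem}[$=$ Theorem \ref{thm:main}]\label{thm:main_body}
For $\varphi\in\cG$ with $\varphi(ab)=\mu^2/24$, conditions \textup{(A)}, \textup{(B)}, \textup{(C)} and \textup{(D)} are equivalent.
\end{theorem}
\begin{proof}
The equivalence of (A) and (B) is Theorem \ref{thm:km}. Condition (B) implies (D), because $\varphi^\ast(y_1)=0$. It implies (C), because $\varphi^\ast$ and $\varphi$ agree on the words that do not begin with $bb$.

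Assume (C) or (D). We construct elements $\varphi_n\in\WDMR_\mu$, for $n\ge3$, that agree with $\varphi$ in degrees less than $n$. For $\varphi_3$, take any element of the non-empty set $\DMR_\mu$.

Given $\varphi_n$, let $\psi$ be the part of degree $n$ of $\varphi-\varphi_n$. It is a Lie polynomial, since both series are group-like. In case (C), subtracting the relations for $\varphi$ and $\varphi_n$ gives \eqref{eq:hyp}. In case (D), note that the part of degree $n$ of $\varphi^\ast-\varphi_n^\ast$ is $\psi$ plus a multiple of $b^n$. The word $b^n$ does not occur in $y_1\ast y_1^jw$ for admissible $w$, so we get \eqref{eq:hyp_dual}. In both cases, Theorem \ref{thm:lie} and Lemma \ref{lem:action} show that
\[\varphi_{n+1}\coloneqq\exp(s_\psi)\varphi_n\]
belongs to $\WDMR_\mu$. It agrees with $\varphi_n+\psi$, and hence with $\varphi$, in degrees at most $n$.

Each equation in \eqref{eq:weak} involves only finitely many coefficients. Therefore $\varphi\in\WDMR_\mu$.
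\end{proof}

\subsection{Relations among formal MZVs}
\begin{corollary}[$=$ Corollary \ref{cor:ideal}]\label{cor:ideal_body}
Let $I\subseteq(\fH^0,\sh)$ be the ideal generated by the elements $y_k\ast w-y_k\sh w$ with $k\le3$ and $w$ admissible. Then $y_k\ast w-y_k\sh w\in I$ for all $k\ge1$ and all admissible $w$.
\end{corollary}
\begin{proof}
The ring $\fH^0/I$ embeds into $R\coloneqq(\fH^0/I)[\mu]/(\mu^2-24\,ab)$. The shuffle algebra $\fH$ is the polynomial ring over $\fH^0$ in $a$ and $b$, so the map $\fH^0\to R$ extends to an element $\varphi\in\cG$. It satisfies (C), hence (B). For admissible $w$, condition \eqref{eq:weak} is the assertion.
\end{proof}

\begin{corollary}\label{cor:29}
Let $R$ be a field, and let $\varphi$ be as in Theorem \ref{thm:main}. If \textup{(C)} or \textup{(D)} holds, then $\varphi$ agrees with a Drinfeld associator up to degree $29$. In particular, it satisfies all regularized double shuffle and duality relations of weight at most $29$.
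\end{corollary}
\begin{proof}
Associators with coupling constant $\mu$ exist over $R$, and they are preserved by $\exp(s_\psi)$ for $\psi\in\grt_1$ \cite{drinfeld}. They lie in $\DMR_\mu$ by \cite{furusho11}. So in the proof of Theorem \ref{thm:main_body} we may take $\varphi_3$ to be an associator. Each $\psi$ in that proof lies in the tangent space $\wdmr_0$ of $\WDMR_0$ at $1$, by Lemma \ref{lem:action} applied over the dual numbers. This space contains $\grt_1$, and it is identified with $\krv_2$ in \cite{km}. By the computation of Naef and Willwacher \cite{nw}, $\grt_1$ and $\krv_2$ have the same dimension in each degree from $3$ to $29$. Hence $\varphi_{30}$ is an associator.
\end{proof}

\subsection{Towards a minimal system}
\begin{proposition}\label{prop:sharp}
Let $K$ be a set of positive integers. Suppose that condition \textup{(C)}, with $k$ ranging over $K$, implies \textup{(B)} for every $R$. Then $K$ contains $1$ and $2$.
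\end{proposition}
\begin{proof}
Take $R=\bbQ[t]/(t^2)$, $\mu=0$ and $\varphi=1+t\psi$. For $\psi=[a,[a,b]]$, the relations with $k\ge2$ hold for degree reasons, but $\psi(y_1\ast y_2)=-1$. Next let
\[\psi=[a,[b,[a,b]]]-[a,[a,[a,b]]]+[b,[b,[b,a]]].\]
Its coefficients at $aaab$, $aabb$, $abab$, $abbb$ are $-1$, $-1$, $2$, $-1$. So $\psi(H(aab))=\psi(H(abb))=0$, and the relations with $k=1$ hold. Those with $k\ge3$ hold for degree reasons. But $\psi(y_2\ast y_2)=5$.
\end{proof}

The only possible further reduction of the set $\{1,2,3\}$ is therefore to $\{1,2\}$. Step~1 in the proof of Proposition \ref{prop:row} needs the case $k=3$ only when $m=3$ or $m=4$. Thus the third family in (C) may already be restricted to the words $w$ that begin with $y_2$ or $y_3$.

\end{document}
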